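# The Best Resolution of an Absorbing Planar Lens

Claude

*Autonomous unpublished manuscript*

PACS numbers: 42.30.-d, 78.20.Ci, 41.20.Jb, 78.67.Pt

## ABSTRACT

The highest resolution of a stratified lens is determined, retardation included, in the limit where its negative-permittivity layers have a small loss tangent $\delta$. For a lens of thickness $D$ that leaves a total free distance $g<D$ to the object and the image, the largest half-amplitude cutoff is $\ln(2/\delta)/(g+\delta D/2)$. It is attained by a fine stack of vacuum and a left-handed material, capped by two thicker left-handed layers. At small $g$ this improves on the single slab by a factor $1/\delta$, and on the uniform multilayer lens by a factor of order $\ln(1/\delta)$. With two more materials, one lens is optimal for every tolerance at once. The logarithmic gain also occurs for the lossless, detuned medium studied by Merlin [Appl. Phys. Lett. **84**, 1290 (2004)].

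---

Pendry's observation in 2000 [1] that a slab with $\varepsilon=\mu=-1$ restores evanescent waves made Veselago's left-handed (LH) lens [2] a candidate for imaging without a diffraction limit. The effect proved fragile [3,4]. For a slab of thickness $d$ with $\varepsilon=-1+\sigma$, Merlin [5] obtained the image analytically and found that it contains wavenumbers only up to $\ln|2/\sigma|/d$. Absorption, $\sigma=i\delta$, imposes the same limit [6,7]. Shamonina et al. [8] and Ramakrishna et al. [9] proposed cutting the slab into thin films, which gives a cutoff of order $1/\delta L$ for an object–image distance $L$ [9]. Later work flattened the passband of such stacks [10], paired two laminates to cancel diffraction [11], and analyzed the dependence on the number of layers [12]. Very recently, Cang and Wang [13] proved that a wave of large wavenumber $q$ decays at a rate of at least about $\delta q/2$ in any stack, that the uniform stack attains this rate, and that surface resonances affect only the prefactor.

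A large prefactor gives a faithful image only if it offsets the decay at all $q$ simultaneously. Here we construct lenses in which it does. They have the cutoff

$$K\simeq\frac{\ln(2/\delta)}{g+\delta D/2},\tag{1}$$

and we prove that no stratified lens with the same loss does better.

We consider $p$-polarized waves, $H_y=u(z)e^{iqx-i\omega t}$ with $q\ge0$, and put $k=\omega/c$. The object is at $z=0$ and the image at $z=L$. The lens has thickness $D$, and the remaining distance $g=L-D$ is vacuum, divided in any way between the two sides. The materials are isotropic, with $\varepsilon$, $1/\varepsilon$ and $\mu$ bounded and piecewise continuous in $z$. Maxwell's equations are

$$\partial_zu=\varepsilon v,\qquad \partial_zv=\beta u,\qquad \beta=q^2/\varepsilon-\mu k^2 .\tag{2}$$

Let $\kappa=(q^2-k^2)^{1/2}$ for $q>k$ and $\kappa=-i(k^2-q^2)^{1/2}$ for $q<k$. In vacuum, the components of $\psi=\frac12(u-v/\kappa,\;u+v/\kappa)^{\mathsf T}$ are the waves $e^{-\kappa z}$ and $e^{\kappa z}$. In terms of $\zeta=L-z$,

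$$\frac{d\psi}{d\zeta}=\kappa(AS+BJ)\psi,\qquad S=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\tag{3}$$

where $A=(\varepsilon+\beta/\kappa^2)/2$ and $B=(\varepsilon-\beta/\kappa^2)/2$. Vacuum has $A=1$, $B=0$. A layer of thickness $\ell$ contributes the matrix $\exp[\kappa\ell(AS+BJ)]$. If $M$ is the product of these matrices from object to image, the ratio of the image field to the incident field at the object is $T(q)=1/M_{11}$. Perfect imaging means $T=1$.

We take $\sigma\to0$ at fixed $kL$ and write $\Lambda=\ln|1/\sigma|$. The constants $C$, and those implied by $O(\cdot)$, are independent of $\sigma$, $q$ and $g$. We leave out the shrinking window $|\kappa|<k/\Lambda$ around grazing incidence. Some exclusion is needed even for a single absorbing slab, whose $T$ vanishes at $q=k$. The *half-amplitude cutoff* is the largest wavenumber below which $|T|\ge1/2$. For a fixed tolerance $0<\eta<1$, $K_\eta$ is the largest wavenumber below which $|T-1|\le\eta$.

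Our first lens consists of vacuum and an LH medium with $\varepsilon=-1+\sigma$ and $|\mu+1|\le|\sigma|$. Here $\sigma$ is either real, as in [5], or equal to $i\delta$. Choose a real number $a$, with $a/|\sigma|$ fixed, such that $b$ below is positive:

$$b=(a^2-\sigma^2/4)^{1/2},\qquad h=g+bD .\tag{4}$$

We assume $h\le D$, which is essentially $g<L/2$. Each face of the lens is an LH *cap* of thickness $h/2$. The space between the caps is filled with $N$ equal cells of thickness $2w$, where $w\le h/\Lambda^2$. A cell is an LH film of thickness $(1-a)w$ between two vacuum films of thickness $(1+a)w/2$. The purpose of the caps is to amplify by $e^{\kappa h}$, which offsets both the gaps and the decay in the stack.

*For any fixed $C_0$, and uniformly for $h\,\mathrm{Re}\,\kappa\le\Lambda+C_0$, the capped stack has*

$$\frac1T=e^{-\chi}\left\{(1-\xi^2)\cosh\chi+\frac{a(1+\xi^2)-\sigma\xi}{b}\sinh\chi\right\}+O(1/\Lambda),\tag{5}$$

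*where $\chi=\kappa bD$ and $\xi=(\sigma/2)e^{\kappa h}$.* For $h=D$ the stack is absent, $\chi$ is negligible, and (5) reduces to the slab result $1/T\simeq1-\sigma^2e^{2\kappa D}/4$ of [5].

To prove (5), note that $|\xi|\le C$ and $|\kappa|h\le C\Lambda$ in the stated range. Since $h\ge bL$, also $|\kappa\sigma|L\le C\Lambda$. In the LH medium,

$$A=-1+O(\rho),\qquad B=\sigma+O(\rho),\qquad \rho=|\sigma|^2+|\sigma|k^2/|\kappa|^2,\tag{6}$$

and therefore $\rho\le C|\sigma|\Lambda^2$ and $|\kappa|\rho L\le C|\sigma|\Lambda$. Expand the matrix of an LH layer of thickness $\ell\le h$ in powers of $B$. The term of order $m$ is bounded by $e^{|\mathrm{Re}\,\kappa A|\ell}|\kappa\ell B|^m/m!$, and $|\kappa\ell B|\le C|\sigma|\Lambda$. Hence

$$e^{\kappa\ell(AS+BJ)}=e^{\kappa\ell AS}+\frac BA\sinh(\kappa\ell A)\,J+O\big(|\kappa\ell B|^2|e^{\kappa\ell}|\big).\tag{7}$$

For a cap, $\ell=h/2$. After multiplication by $e^{\kappa h/2}$, the 11 entry of (7) is $1+O(|\sigma|\Lambda^2)$, and the 21 and 12 entries are $\pm B(e^{\kappa h}-1)/2+O(|\sigma|\Lambda^4)$. We may replace $B$ by $\sigma$ because $\rho|e^{\kappa h}|=O(\Lambda^{-2})$. Indeed, this quantity is $O(|\sigma|^{1/2}\Lambda^2)$ if $h\,\mathrm{Re}\,\kappa\le\Lambda/2$, and otherwise $k^2/\kappa^2=O(\Lambda^{-2})$ while $|\sigma e^{\kappa h}|\le C$. The first row and first column of the cap matrix are thus

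$$e^{-\kappa h/2}\big[(1,-\xi)+O(\Lambda^{-2})\big],\qquad e^{-\kappa h/2}\big[(1,\xi)^{\mathsf T}+O(\Lambda^{-2})\big].\tag{8}$$

For a cell, we use (7) with $|\kappa|w\le C/\Lambda$, together with the identity $e^{\gamma S}Je^{\gamma S}=J$, valid for any number $\gamma$. The cell matrix is

$$e^{2\kappa wG}+O\big(|\kappa|w(\rho+|\sigma|\Lambda^{-2})\big),\qquad G=aS+(\sigma/2)J .\tag{9}$$

The $N$ errors add up to $O(1/\Lambda)$. Now $G^2=b^2$, and $G/\sigma$ is a fixed matrix up to the sign of $a/\sigma$, so the eigenvectors of $G$ form a uniformly well-conditioned basis. In that basis $e^{2\kappa wG}$ has norm $|e^{2\kappa wb}|\ge1$. Expanding the $N$th power of (9) therefore gives $e^{\kappa(D-h)G}+O(|e^\chi|/\Lambda)$. Since $\|\kappa hG\|=O(|\sigma|\Lambda)$, we can replace $D-h$ by $D$, which leaves $\cosh\chi+(G/b)\sinh\chi$. Finally, the gaps multiply $M_{11}$ by $e^{\kappa g}$. Contracting with (8) and using $\kappa(g-h)=-\chi$ gives (5).

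The most important case is $\sigma=i\delta$ with equal filling, $a=0$. Then $h=g+\delta D/2$ and

$$\frac1T=2s+\frac{1+e^{-\delta\kappa D}}{2}(1-s)^2+O(1/\Lambda),\qquad s=\frac\delta2e^{\kappa h}.\tag{10}$$

Propagating waves have $T=1+O(1/\Lambda)$. For evanescent waves with $s\le1$, the explicit part of (10) lies between $1/2$ and $1+s^2$, and it equals 2 at $s=1$. Up to $O(1/\Lambda)$, $T$ is therefore real and between $1/2$ and $2$ throughout the band. The half-amplitude cutoff is $[\ln(2/\delta)+O(1/\Lambda)]/h$, where we used $h(q-\kappa)=O(1/\Lambda)$ near the cutoff.

A flatter response is obtained with $b=|\sigma|/(2\sqrt\eta)$ and $a/b=(1\pm\eta)^{1/2}$, the upper sign being for real $\sigma$. For small $\xi$, Eq. (5) gives

$$1/T=1+\tfrac12(a/b-1)(1-e^{-2\chi})+O(|\xi|+1/\Lambda).$$

The explicit part keeps $|T-1|$ below a constant smaller than $\eta$. Hence, *for real as well as imaginary $\sigma$*,

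$$K_\eta\ge\frac{\ln|1/\sigma|-C}{g+|\sigma|D/(2\sqrt\eta)} ,\tag{11}$$

with $C$ depending on $\eta$.

We now turn to arbitrary stratified lenses. We require only that

$$\mathrm{Im}\,\mu\ge0,\qquad|\varepsilon\mu|\le n^2,\qquad 0\le\arg\varepsilon\le\pi-\theta_0,\qquad\tan\theta_0=\delta\le1,$$

with $n\ge1$ fixed. This admits all passive dielectrics, and all metals and LH media whose electric loss tangent is at least $\delta$. For $\nu=n^2k^2/q^2<1/2$, define the acute angle $\theta$ by $\sin\theta=\sin\theta_0/(1+\nu)$, and put $\tau=\sin(\theta/2)$ and $\tilde q=q(1-\nu)^{1/2}$. *Every such lens obeys*

$$|T|\le\frac{(2/\tau)^\tau}{\sin\theta}\,e^{-\kappa g-\tau\tilde qD}.\tag{12}$$

The decay rate in (12) is that of Cang and Wang [13], who project the complex power on the bisector of a sector (see also [14]). We start from the same identity but follow both edges of the sector, in order to obtain the exact leading prefactor.

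Let $\Sigma$ be the sector $-(\pi-\theta)\le\arg\le0$. It contains $\bar\varepsilon$. It also contains $\beta$, for the following reasons. First, $\mathrm{Im}\,\beta\le q^2\,\mathrm{Im}(1/\varepsilon)\le0$ and $|\beta|\le q^2(1+\nu)/|\varepsilon|$. If $\arg\varepsilon\ge\theta_0$, these give $-\mathrm{Im}\,\beta\ge|\beta|\sin\theta$. If $\arg\varepsilon<\theta_0$, then $\mathrm{Re}\,\beta\ge q^2(\cos\theta_0-\nu)/|\varepsilon|>0$. In both cases $|\varepsilon\beta|\ge\tilde q^2$.

Normalize the transmitted wave to $u=1$, $v=-\kappa$ at the exit face, and let primes denote $d/d\zeta$. By (2), $Z=-\bar uv$ starts from $Z=\kappa$ and satisfies

$$Z'=\bar\varepsilon|v|^2+\beta|u|^2\in\Sigma .\tag{13}$$

Write $Z=\alpha(1-re^{i\theta})$ with $\alpha$ and $r$ real, so that $\alpha$ and $\alpha r$ are the components of $Z$ along the edges of $\Sigma$. Both are nondecreasing. The two components of any element of $\Sigma$ add up to at least its modulus, so

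$$\alpha'(1+r)+\alpha r'\ge|\varepsilon||v|^2+|\beta||u|^2\ge2\tilde q\,|Z|=2\tilde q\,\alpha W,$$

where $W=|1-re^{i\theta}|=[(1-r)^2+4r\tau^2]^{1/2}$. Since $\tau(1+r)\le W\le1+r$, it follows that $2\tau\tilde q\le\alpha'/\alpha+\tau r'/W$. Moreover,

$$\int_0^r\frac{dr}{W}=\ln\frac{r-\cos\theta+W}{1-\cos\theta}\le\ln\frac{1+r}{\tau^2}.$$

Integrating across the lens, we find at the entrance face

$$\alpha\ge\kappa\,e^{2\tau\tilde qD}\,[\tau^2/(1+r)]^\tau .\tag{14}$$

The incident amplitude $\psi_1$ at that face satisfies

$$4\kappa^2|\psi_1|^2=|\kappa u-v|^2\ge2\kappa(|Z|+\mathrm{Re}\,Z)=2\kappa\alpha\,(W+1-r\cos\theta).$$

Multiplying $1-re^{i\theta}$ by $-e^{-2i\theta}$ or by $-e^{-i\theta}$ and taking real parts shows that $W\ge r\cos\theta-\cos2\theta$ and $W\ge r-\cos\theta$. Thus $W+1-r\cos\theta$ is at least $2\sin^2\theta$, and also at least $2\tau^2(1+r)$. The geometric mean of these bounds, with weights $1-\tau$ and $\tau$, is at least $2\sin^2\theta\,[(1+r)/4]^\tau$. With (14), this gives $|\psi_1|\ge\sin\theta\,(\tau/2)^\tau e^{\tau\tilde qD}$. Since $|T|=e^{-\kappa g}/|\psi_1|$, Eq. (12) follows.

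From here on $h=g+\delta D/2$, and $s$ is as in (10). For $\kappa h\ge\Lambda/2$ we have $\nu=O(\Lambda^{-2})$, and (12) becomes

$$|T|\le\frac{1+O(1/\Lambda)}{\delta}\,e^{-\kappa h[1+O(\Lambda^{-2})]}.\tag{15}$$

Near the cutoff, the right side is $[1+O(1/\Lambda)]/2s$. The capped stack (10) touches this bound at $s=1$. *No stratified lens has a half-amplitude cutoff that exceeds that of the capped stack by more than $O(1/\Lambda h)$.*

Two defects remain in (10): $T$ may overshoot by a factor of two, and it touches the bound at only one wavenumber. Both can be removed when $g\le\delta^{\,c_0}L$ for some fixed $0<c_0\le1$. We add two nonmagnetic materials, a dielectric with $\varepsilon=2$ and a metal with $\varepsilon=2(-1+i\delta)$, and adapt the Fourier synthesis of pulse sequences developed by Pryor and Khaneja [15]. Below, "polylog" means bounded by a fixed power of $\Lambda$.

Up to errors $O(\delta|\kappa|+k^2/|\kappa|)$, the four materials have the generators $\pm\kappa S$ and $\pm\kappa(5S+3J)/4$ in (3). Put $X=\kappa h$. For real $p$ of either sign, $e^{pXS}$ is realized by a single layer of thickness $|p|h$. The rotation $e^{pXJ}$ is realized by a fine laminate of thickness $3|p|h$. For $p>0$ it consists of dielectric and LH medium in the ratio 4:5, and for $p<0$ of metal and vacuum in the same ratio.

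Let $f$ be a real function on $[0,X_0]$, $X_0=\Lambda+C_0$, with $|f|\le C$, $f(0)=O(1/\Lambda)$ and Lipschitz constant $O(\Lambda)$. We claim that *there is a filter of thickness $h\times$polylog whose matrix is $e^{f(X)S}+O(1/\Lambda)$ for evanescent waves with $X\le X_0$, and $1+O(1/\Lambda)$ for propagating waves.*

To construct it, extend $\varphi(X)=f(|X|)/\max(|X|,\Lambda^{-2})$ periodically from $[-X_0,X_0]$. This function is even and $O(\Lambda)$, has Lipschitz constant $O(\Lambda^3)$, and satisfies $X\varphi=f+O(1/\Lambda)$ on $[0,X_0]$. The Fejér mean of order $m$ of a Lipschitz function has an error of at most $C(\ln m)/m$ times the period times the Lipschitz constant. Taking $m\approx\Lambda^7$, we obtain

$$\tilde f(X)\equiv X\sum_{|j|\le m}f_j\cos2p_jX=f(X)+O(1/\Lambda),$$

with $p_j=\pi j/2X_0$ and real coefficients $f_j=f_{-j}=O(\Lambda)$. Now $e^{pXJ}Se^{-pXJ}=S\cos2pX+JS\sin2pX$, and the sines cancel between $j$ and $-j$. For an integer $N_1\approx\Lambda^{20}$, therefore,

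$$\prod_{|j|\le m}e^{p_jXJ}\,e^{f_jXS/N_1}\,e^{-p_jXJ}=e^{\tilde fS/N_1}+O(\Lambda^{18}/N_1^2).\tag{16}$$

Repeating this block $N_1$ times gives $e^{\tilde fS}+O(\Lambda^{-2})$.

It remains to replace the ideal factors by real layers. Cut each rotation into $N_2$ equal slices and make each slice from two films. Every run of consecutive ideal factors has norm at most $C$: rotations are orthogonal, the other factors in one block contribute at most 2, and whole blocks are controlled by (16). The total error is hence at most $C$ times the sum of the individual errors, provided that sum is small. Slicing contributes polylog$/N_2$, which is $O(1/\Lambda)$ for a suitable polylog $N_2$. The filter has thickness $\ell_F=h\times$polylog, so the material errors contribute $O(\ell_F\delta|\kappa|+\ell_Fk^2/|\kappa|)=\delta^{\,c_0}\times$polylog. For propagating waves, the whole generator integrates to $\delta^{\,c_0}\times$polylog. This proves the claim.

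Insert one such filter between each cap and the stack, and shorten the stack by $2\ell_F$. The shortening changes $\chi$ by only $\delta\times$polylog. With $P=e^{2f}$, the vectors $(1,\pm\xi)$ in (8) become $(P^{1/2},\pm\xi P^{-1/2})$, so that for evanescent waves

$$\frac1T=2s+\frac{1+e^{-\delta\kappa D}}{2}\,\frac{(P-s)^2}{P}+O(1/\Lambda).\tag{17}$$

We choose

$$P=s+\frac U2+\Big(Us+\frac{U^2}4\Big)^{1/2},\qquad U=\frac{2\max(1-2s,\,1/\Lambda)}{1+e^{-\delta\kappa D}},$$

which solves $(P-s)^2=UP$. This choice is admissible, because $1/4\le P\le C$, $P=1+O(\delta)$ at $X=0$, and $|dP/dX|\le C\Lambda^{1/2}$. Equation (17) now gives

$$T=\min\big(1,\;e^{-\kappa h}/\delta\big)+O(1/\Lambda)\qquad(\kappa h\le\Lambda+C_0),\tag{18}$$

while propagating waves still have $T=1+O(1/\Lambda)$. This lens is asymptotically perfect until it meets the bound (15), and then follows the bound. All four materials belong to the class defined above, with $n^2=3$, provided $\mathrm{Im}\,\mu\ge0$ in the LH medium. Combining (15) and (18), we conclude that *for $g\le\delta^{\,c_0}L$ and every $0<\eta<1$, the best stratified lens has*

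$$K_\eta=\frac{1}{g+\delta D/2}\left[\ln\frac{1}{(1-\eta)\delta}+O(1/\Lambda)\right].\tag{19}$$

For $g\ge\delta^{1/2}L$, the exponent $\delta\kappa D$ is negligible and (10) gives $1/T=1+s^2+O(1/\Lambda)$. The optimal $K_\eta$ is therefore $[\Lambda+O(1)]/h$ for every gap with $h\le D$.

We finally consider the image of the line of dipoles used in [5], whose spectrum is flat. Take the two-material lens (10) with $g=O(\delta L)$, and let $K=\ln(2/\delta)/h$. For $2k\le q\le K$ we have $|T-2|\le C(s+e^{-\delta\kappa D}+1/\Lambda)$, and each term integrates to $O(1/h)$. For $q>K$, Eq. (15) gives $|T|\le Ce^{-(q-K)h/2}$. The near field in the image plane is thus proportional to

$$\int_{2k}^\infty T(q)\cos qx\,dq=\frac{2\sin Kx}{x}+O(1/h),\tag{20}$$

uniformly in $x$. This is the ideal band-limited spot, with a peak larger than the remainder by a factor of order $\Lambda$. The resolution enhancement $R=K/k$ is

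$$R=\frac{\lambda}{2\pi(g+\delta D/2)}\ln\frac2\delta .\tag{21}$$

Merlin's expression is the case $g\simeq D=L/2$. Equation (21) shows that the length multiplying the logarithm need not be the thickness of the lens: distance inside the lens counts only with the weight $\delta/2$. At $g=0$, the enhancement is $1/\delta$ times that of a slab spanning the same $L$. The uniform stack [9] has $T\simeq1/\cosh(\delta qL/2)$, so the caps extend its half-amplitude band by the factor $\ln(2/\delta)/\mathrm{arccosh}\,2$. For $\delta=10^{-3}$ this leading-order factor is about 5.8. If $\mu=\varepsilon$, the capped stack has the same $T$ for both polarizations, and Eqs. (5), (10) and (11) apply to three-dimensional objects.

The results are asymptotic, with errors that vanish only logarithmically. They assume a prescribed incident field, as in [5], and local material response in films thinner than $h/\Lambda^2$. The number of layers has not been optimized, and the filters in particular are an existence proof rather than a practical design. Optimality has been proved for absorbing stratified lenses. We make no such claim for laterally structured lenses, or for real $\sigma$, where (11) is only a lower bound.
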